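\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{Shock waves from a smooth volume-preserving dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real-analytic, invertible, volume-preserving lattice dynamics whose Euler-scale limit is the entropy solution of a nonlinear scalar conservation law. The interaction is local and does not depend on the size of the system. The limit, together with local equilibrium, holds in every dimension and for all times, in particular after shocks have formed.
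\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A shock wave destroys information. Different initial states of an inviscid fluid can lead to the same later state, and the entropy grows although the equations contain no viscosity. Microscopic mechanics, in contrast, is invertible and obeys Liouville's theorem. In 1944 von Neumann \cite{vN} suggested how the two descriptions should fit together. A non-dissipative lattice dynamics, run through a shock, develops oscillations on the scale of the lattice. These should be read as heat, and averaging them out should give the physical solution.

The simplest mathematical form of the question concerns one conserved quantity. Take a smooth, invertible, local dynamics on a lattice of side $N$, which preserves a volume and a sum $\sum_x\eta_x$. One expects the profile of $\eta$ at time $Nt$ to solve
\begin{equation}\label{eq:pde}
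\partial_tu+\operatorname{div}f(u)=0,
\end{equation}
where $f(c)$ is the mean current in the Gibbs state of density $c$. If $f$ is nonlinear, classical solutions break down and weak solutions are not unique. The problem is to prove that the dynamics selects the entropy solution of Kruzhkov \cite{Kr}.

The classical non-dissipative approximations behave differently. Their oscillations are coherent wave trains, and the weak limits do not solve the expected equation. This was established by Lax and Levermore \cite{LL} for the KdV equation. For difference schemes, including von Neumann's, see the analytical and numerical studies \cite{GL,HL,He}.

Positive results start from models that are already irreversible. Examples are monotone schemes \cite{CM}, follow-the-leader particles \cite{DR} and the Boltzmann equation (see \cite{CKK} and its references). For stochastic particle systems there is an extensive theory \cite{Ro,Re,Se,FT,KL}. In particular, Rezakhanlou \cite{Re} obtained the entropy solution, in any dimension, for a class of order-preserving Markov processes.

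Much less is known for invertible dynamics; see \cite{PS} for a recent account. The periodic Lorentz gas leads to a linear equation \cite{BS}. Hard rods lead to an integrable system of equations \cite{BDS}. The derivation of the Euler equations from hard spheres \cite{DHM} concerns dilute gases and smooth solutions. The work closest to ours is that of Kim, H\"ubner, Garrahan and Doyon \cite{KHGD}, who proposed deterministic brickwork circuits as a testing ground. Assuming local equilibrium, they found a Burgers-type equation for such a circuit and confirmed it numerically.

Here we prove convergence to the entropy solution, for all times, for a class of circuits made of real-analytic diffeomorphisms. We are not aware of an earlier proof that a smooth, invertible, volume-preserving dynamics with fixed parameters follows a nonlinear conservation law beyond shocks. Up to the unit of time, the fluxes we obtain are dense among all smooth fluxes. We also show that the microscopic oscillations are thermal: their local statistics are those of the Gibbs state of density $u(t,q)$. In dimension one we give a rate of convergence, valid for every initial configuration of the conserved field.

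In our model each interaction between two neighbors involves an internal variable on a two-torus, which is stirred by a hyperbolic automorphism. Chaotic variables were used in place of a conservative noise by Canestrari, Liverani and Olla \cite{CLO} to derive the heat equation. There they evolve autonomously, under a non-invertible map whose speed grows with $N$. Here the lattice must act back on them, since volume could not be preserved otherwise.

The main point is to direct this reaction along the \emph{stable} direction of the automorphism. Two orbits with the same initial internal variables then remain on a common leaf, and their difference can be written as a signed mass transported by stochastic matrices. Thus a volume-preserving diffeomorphism obeys a comparison principle on each leaf. Trading volume between a central and a hyperbolic direction is the device of Shub and Wilkinson \cite{SW} for creating nonzero Lyapunov exponents. Once the comparison principle is available, we follow the strategy of \cite{Re}: discrepancies of opposite signs annihilate, as in \cite{Li}, and DiPerna's uniqueness theorem \cite{Di} identifies the limit.

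\section{The model and the results}\label{sec:model}

Let $\T=\R/\Z$. A probability density $\rho$ on $\R$ is \emph{admissible} if it is real-analytic and $e^{|a|}\rho(a)$ lies between two positive constants. For $|\lambda|<1$ let $\rho^\lambda$ be the probability density proportional to $e^{\lambda a}\rho(a)$, and let $\mathsf m(\rho,\lambda)$ be its mean. The map $\mathsf m(\rho,\cdot)$ is an increasing analytic diffeomorphism from $(-1,1)$ onto $\R$.

\begin{definition}\label{def:gate}
A \emph{gate} with constant $C_0\ge1$ is a diffeomorphism of $\R^2\times\T$ of the form
\[
G(a,b,\vartheta)=(a+g,\;b-g,\;\vartheta+k),
\]
where $g,k:\R^2\times\T\to\R$ are real-analytic and satisfy
\begin{gather}
0<-\partial_ag\le\tfrac14,\qquad 0<\partial_bg\le\tfrac14,\tag{G1}\\
|\partial_ak|\le C_0|\partial_ag|,\qquad|\partial_bk|\le C_0|\partial_bg|,\tag{G2}\\
|g|,\ |k|,\ |\partial_\vartheta g|,\ |\partial_\vartheta k|\le C_0.\tag{G3}
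\end{gather}
\end{definition}

\begin{definition}\label{def:circuit}
A \emph{circuit} is a list of layers $(G_r,\mathbf d_r,p_r)$, $r=1,\dots,L$. Here $G_r$ is a gate with constant $C_0$, $\mathbf d_r$ is one of the basis vectors $\mathbf e_1,\dots,\mathbf e_d$, and $p_r\in\{0,1\}$. Every pair (direction, parity) must occur. We also require admissible densities $\rho_{r,p}$, for $0\le r\le L$ and $p\in\{0,1\}$, such that $\rho_{L,p}=\rho_{0,p}=:\rho_p$ and $G_r$ carries
\[
\rho_{r-1,p_r}\otimes\rho_{r-1,1-p_r}\otimes\Leb\quad\text{to}\quad
\rho_{r,p_r}\otimes\rho_{r,1-p_r}\otimes\Leb .
\]
\end{definition}

Let $\Lambda_N=(\Z/N\Z)^d$, with $N$ even and large. The parity of a site is $p(x)=x_1+\dots+x_d \bmod 2$. A \emph{brick} is a pair $\beta=(r,x)$ with $p(x)=p_r$. Its endpoints are $x$ and $x+\mathbf d_r$. Each site is an endpoint of exactly one brick of each layer. Writing $\mathcal B_N$ for the set of bricks, the phase space is
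\[
\Omega_N=\R^{\Lambda_N}\times(\T^2)^{\mathcal B_N},\qquad z=(\eta,\theta)\in\Omega_N .
\]
Set
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
\mathbf s=\Big(1,-\frac{1+\sqrt5}2\Big),\qquad\gamma=\frac{3-\sqrt5}2,
\]
so that $A\mathbf s=\gamma\mathbf s$. Fix an integer $K$, independent of $N$, with
\begin{equation}\label{eq:K}
\gamma^{-K}\ge16^LC_0^2 .
\end{equation}
One time step $T:\Omega_N\to\Omega_N$ is defined as follows. For $r=1,\dots,L$ in turn, every brick $\beta=(r,x)$, with $y=x+\mathbf d_r$, performs
\begin{equation}\label{eq:dyn}
(\eta_x,\eta_y,\theta_\beta)\longmapsto(\eta_x+g_r,\;\eta_y-g_r,\;\theta_\beta+k_r\mathbf s).
\end{equation}
The functions $g_r,k_r$ are evaluated at $\eta_x$, $\eta_y$ and the first coordinate of $\theta_\beta$. After the last layer, each $\theta_\beta$ is replaced by $A^K\theta_\beta$. We write $z(n)=T^nz$. The \emph{current} through $\beta$ during the step is $J_\beta(z)=-g_r\mathbf d_r$, with the value of $g_r$ used in \eqref{eq:dyn}.

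The map \eqref{eq:dyn} acts as $G_r$ on three coordinates and translates the fourth by a function of these three. So $T$ is an analytic diffeomorphism that preserves $\sum_x\eta_x$ and the volume $\prod_x\rho_{p(x)}(\eta_x)\,d\eta\,d\theta$. If each $\eta_x$ is parametrized by its distribution function, this volume is Lebesgue measure.

Define $\mathsf u(\lambda)=\frac12(\mathsf m(\rho_0,\lambda)+\mathsf m(\rho_1,\lambda))$, and let $c\mapsto\lambda(c)$ be its inverse. The \emph{Gibbs measures}
\[
\nu_c=\bigotimes_x\rho_{p(x)}^{\lambda(c)}\otimes\Leb,\qquad c\in\R,
\]
are invariant. Under $\nu_c$, the state after $r$ layers has the same product form, with $\rho_{r,p}$ in place of $\rho_p$. Hence the mean current per site is the analytic function
\begin{equation}\label{eq:flux}
f(c)=\frac12\sum_{r=1}^L\big[\mathsf m(\rho_{r-1,p_r},\lambda(c))-\mathsf m(\rho_{r,p_r},\lambda(c))\big]\mathbf d_r .
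\end{equation}

Our first result provides many circuits.

\begin{theorem}\label{thm:exist}
There is $\tau_0>0$ with the following property. For $\alpha=1,\dots,m$ let $\zeta_\alpha:\T\to[-1,1]$ be analytic, $\mathbf n_\alpha\in\Z^d$ and $\tau_\alpha>0$, with $\sum\tau_\alpha\le\tau_0$. Put
\[
F_\alpha(\lambda)=\frac d{d\lambda}\log\int_\T e^{\lambda\tau_\alpha\zeta_\alpha(\vartheta)}d\vartheta .
\]
Then there is a circuit for which
\begin{equation}\label{eq:explicit}
\mathsf u(\lambda)=\frac\pi2\tan\frac{\pi\lambda}2+\frac12\sum_\alpha F_\alpha(\lambda),\qquad
f(\mathsf u(\lambda))=\sum_\alpha F_\alpha(\lambda)\,\mathbf n_\alpha .
\end{equation}
The positive multiples of these fluxes are dense in $C^n(I,\R^d)$, for every $n$ and every compact interval $I$.
\end{theorem}

\begin{remark}\label{rem:example}
Take $m=d$, $\zeta_\alpha=\cos2\pi\vartheta$, $\mathbf n_\alpha=\mathbf e_\alpha$ and distinct $\tau_\alpha$. Then $F_\alpha(\lambda)=\tau_\alpha(I_1/I_0)(\tau_\alpha\lambda)$, in terms of modified Bessel functions, and
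\begin{equation}\label{eq:nondeg}
\text{for each $\xi\in\Z^d\setminus\{0\}$, the function $\xi\cdot f$ is affine on no interval.}
\end{equation}
Indeed, $\xi\cdot f$ is analytic, bounded, and vanishes at $\mathsf u(0)$. If it were affine on an interval, it would vanish identically. Since $I_1/I_0$ is not a polynomial, this would give $\sum\xi_\alpha\tau_\alpha^n=0$ for infinitely many $n$, and so $\xi=0$. For $d=1$ it follows that characteristics cross for every non-constant smooth periodic datum.
\end{remark}

Let $\Phi_c(v)=\operatorname{sign}(v-c)(f(v)-f(c))$. The \emph{entropy solution} of \eqref{eq:pde} with datum $u_0\in L^\infty(\T^d)$ is the bounded function $u$ such that
\begin{equation}\label{eq:kruzhkov}
\int_0^\infty\!\!\int\big(|u-c|\,\partial_t\varphi+\Phi_c(u)\cdot\nabla\varphi\big)\,dq\,dt+\int|u_0-c|\,\varphi(0,q)\,dq\ge0
\end{equation}
for all $c\in\R$ and all nonnegative $\varphi\in C_c^\infty([0,\infty)\times\T^d)$. By Kruzhkov's theory \cite{Kr} it exists and is unique, it is continuous in time with values in $L^1$, and $|u|\le\|u_0\|_\infty$.

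We start from the local Gibbs measure
\[
\mu_N=\bigotimes_x\rho_{p(x)}^{\lambda(u_x)}\otimes\Leb,
\]
where $u_x$ is the average of $u_0$ on $x/N+[0,1/N)^d$. This is the only source of randomness. A \emph{local observable} $\psi$ is a Lipschitz function of finitely many coordinates. For large $N$, its mean $\nu_c(\psi)$ does not depend on $N$. Let $S_x$ be the translation by an even site $x$, and for $\varphi\in C(\T^d)$ set
\[
\Xi_N(n,\varphi,\psi)=\frac2{N^d}\sum_{p(x)=0}\varphi\Big(\frac xN\Big)\,\psi\big(S_xz(n)\big).
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $d\ge1$, a circuit, and $K$ satisfying \eqref{eq:K}. Let $u$ be the entropy solution of \eqref{eq:pde} with flux \eqref{eq:flux} and datum $u_0\in L^\infty(\T^d)$. Then, for every $t\ge0$, every $\varphi\in C(\T^d)$ and every local observable $\psi$,
\[
\lim_{N\to\infty}\E_{\mu_N}\Big|\,\Xi_N(\lfloor Nt\rfloor,\varphi,\psi)-\int_{\T^d}\varphi(q)\,\nu_{u(t,q)}(\psi)\,dq\Big|=0 .
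\]
\end{theorem}

The choice $\psi=\frac12(\eta_0+\eta_{\mathbf e_1})$ gives the law of large numbers for the density profile. On longer time scales the system is in global equilibrium.

\begin{corollary}\label{cor:long}
Assume also \eqref{eq:nondeg}, and let $\bar u=\int u_0$. If $n_N/N\to\infty$, then
\[
\lim_{N\to\infty}\E_{\mu_N}\Big|\,\Xi_N(n_N,\varphi,\psi)-\nu_{\bar u}(\psi)\int\varphi\,\Big|=0 .
\]
\end{corollary}

In dimension one the field $\eta$ need not be random. Extend configurations periodically to $\Z$, and define the \emph{height} $H(n,x)$ by
\[
H(0,0)=0,\qquad H(n,x)-H(n,x-1)=\eta_x(n),
\]
together with the rule that each gate acting on $\{x,x+1\}$ adds $g$ to $H(\cdot,x)$. Given a Lipschitz function $h_0$, let $h$ be the viscosity solution \cite{CL} of $\partial_th+f(\partial_qh)=0$ with datum $h_0$. Its derivative $\partial_qh$ is the entropy solution with datum $h_0'$; see \cite{KR}.

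\begin{theorem}\label{thm:rate}
Let $d=1$, and fix a circuit, $K$ satisfying \eqref{eq:K}, and $B,t_*>0$. There is $C$ such that, for large $N$, the following holds for all $\theta$ outside a set of Lebesgue measure at most $N^{-5}$. For every $\eta\in\R^{\Lambda_N}$ and every $B$-Lipschitz $h_0$ with $h_0(q+1)-h_0(q)=N^{-1}\sum_{x\in\Lambda_N}\eta_x$, the error
\[
\mathcal E(n)=\max_{x\in\Z}\big|N^{-1}H(n,x)-h(n/N,x/N)\big|
\]
satisfies $\mathcal E(n)\le\mathcal E(0)+C(N^{-1}\log N)^{1/4}$ for $0\le n\le Nt_*$.
\end{theorem}

This covers the setting of a numerical scheme, in which $\eta$ consists of the cell averages of $u_0$.

\subsection{Comments}
Let $s$ be minus the Legendre transform of the pressure per site. It is strictly concave. The Gibbs entropy per site of the law of $z(n)$, relative to the invariant volume, does not depend on $n$ and tends to $\int s(u_0)$. Under \eqref{eq:nondeg} the thermodynamic entropy $\int s(u(t))$ increases to $s(\bar u)$, which is strictly larger if $u_0$ is not constant. This happens although, for each $N$, almost every orbit is recurrent.

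Smoothness is an essential part of the statement. One can always turn a stationary Markov chain into an invertible map by storing its noise in the digits of a baker's transformation. The result is discontinuous, and is the stochastic model in other coordinates.

The internal variables cannot be autonomous. If all the $k_r$ vanished, (G1) would make the Jacobian of $T$ smaller than one everywhere. But its logarithm has mean zero with respect to the invariant volume.

Our results have two limitations. The gates are built to satisfy (G1)--(G3), so we say nothing about generic circuits or the finite-state circuits of \cite{KHGD}. Also, we claim neither a symplectic structure nor a time-reversal symmetry for $T$. The derivation of shocks for the Euler system from Hamiltonian mechanics is not addressed here.

\section{Construction of the dynamics}

A gate will be the composition of three maps. The first makes the two sites exchange part of their distributions, which produces the current; compare the ratchet circuits of \cite{ZL}. The second is a kick that depends on $\vartheta$. The third undoes the spreading caused by the kick, and is responsible for (G1). Measures are transported by the classical methods of Knothe \cite{Kn} and Moser \cite{Mo}.

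Until the end of Proposition \ref{prop:gate}, $C$ and the constants implied by $\asymp$ are absolute. Put $\omega(a)=\cosh^{-2}a$, and note that
\begin{equation}\label{eq:omega}
\omega(a+y)\le e^{2|y|}\omega(a).
\end{equation}
Let $\rho_*(a)=(\pi\cosh a)^{-1}$. Let $\mathcal R$ be the set of convolutions $\rho_* *\upsilon$, where $\upsilon$ is a probability measure on $[-\frac18,\frac18]$. These densities are admissible.

\begin{lemma}\label{lem:V}
If $e^{-V}\in\mathcal R$, then $|V'|\le1$ and $\omega/2\le V''\le2\omega$.
\end{lemma}

\begin{proof}
Let $y$ have law proportional to $\rho_*(a-y)\upsilon(dy)$. Then
\[
V'(a)=\E\tanh(a-y),\qquad V''(a)=\E\,\omega(a-y)-\operatorname{Var}\tanh(a-y).
\]
By \eqref{eq:omega}, $\E\,\omega(a-y)$ lies between $e^{-1/4}\omega(a)$ and $e^{1/4}\omega(a)$. The variance is at most $(e^{1/4}\omega(a)/8)^2\le\omega(a)/32$.
\end{proof}

Let $\varrho_1,\varrho_2\in\mathcal R$, and let $\zeta:\T\to[-1,1]$ be analytic. For $\sigma\in[-1,1]^2$ define $Z_\sigma$ and $\Pi_\sigma$ by
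\[
\varrho_1(a-\sigma_1\zeta(\vartheta))\,\varrho_2(b-\sigma_2\zeta(\vartheta))=Z_\sigma(a,b)\,\Pi_\sigma(a,b,\vartheta),\qquad\int_\T\Pi_\sigma\,d\vartheta=1 .
\]

\begin{lemma}\label{lem:transport}
We have $e^{-4}\le\Pi_\sigma\le e^4$, $|\partial_a\Pi_\sigma|\le C\omega(a)$ and $|\partial_b\Pi_\sigma|\le C\omega(b)$.

Moreover, let $\sigma(t)=\sigma(0)\pm t(1,-1)$, $0\le t\le t_1\le1$, be a path in $[-1,1]^2$. There is an analytic diffeomorphism $(a,b)\mapsto(a+y,b-y)$ that carries $Z_{\sigma(0)}$ to $Z_{\sigma(t_1)}$, with $|y|\le t_1$ and
\begin{equation}\label{eq:dy}
\partial_ay=\pm\omega(a)\int_0^{t_1}\sigma_1(t)Q_1\,dt,\qquad
\partial_by=\pm\omega(b)\int_0^{t_1}\sigma_2(t)Q_2\,dt .
\end{equation}
The functions $Q_i(t,a,b)$ satisfy $C^{-1}\operatorname{Var}_{\Leb}(\zeta)\le Q_i\le C$.
\end{lemma}

\begin{proof}
Write $\varrho_i=e^{-V_i}$. The bounds on $\Pi_\sigma$ follow from $|V_i'|\le1$. Put $U(\vartheta)=-V_1'(a-\sigma_1\zeta(\vartheta))$. By Lemma \ref{lem:V} and \eqref{eq:omega},
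\[
U(\vartheta)-U(\vartheta')=\sigma_1\big(\zeta(\vartheta)-\zeta(\vartheta')\big)\,w(\vartheta,\vartheta'),\qquad w\asymp\omega(a).
\]
Since $\partial_a\Pi_\sigma=\Pi_\sigma(U-\int U\Pi_\sigma)$, we get $|\partial_a\Pi_\sigma|\le C\omega(a)$. For $\bar\zeta_\sigma=\int\zeta\,\Pi_\sigma\,d\vartheta$ the same formula gives
\begin{equation}\label{eq:cov}
\partial_a\bar\zeta_\sigma=\frac{\sigma_1}2\iint\big(\zeta(\vartheta)-\zeta(\vartheta')\big)^2\,w\;\Pi_\sigma(\vartheta)\Pi_\sigma(\vartheta')\,d\vartheta\,d\vartheta' .
\end{equation}
Derivatives in $b$ are treated in the same way.

Along the path, $\partial_tZ_\sigma=\mp(\partial_a-\partial_b)(\bar\zeta_\sigma Z_\sigma)$. This is the continuity equation of the bounded analytic field $\pm\bar\zeta_\sigma(\partial_a-\partial_b)$, whose flow is the required map. The displacement solves $\dot y=\pm\bar\zeta_{\sigma(t)}(a+y,b-y)$ with $y(0)=0$. Therefore
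\[
\frac d{dt}\partial_ay=\pm\partial_a\bar\zeta_\sigma\pm(\partial_a\bar\zeta_\sigma-\partial_b\bar\zeta_\sigma)\,\partial_ay ,
\]
and $\partial_by$ solves the same equation with source $\pm\partial_b\bar\zeta_\sigma$. The coefficient in parentheses is bounded by $C$. Variation of constants, with \eqref{eq:cov} and \eqref{eq:omega}, gives \eqref{eq:dy}.
\end{proof}

\begin{proposition}\label{prop:gate}
There are absolute constants $\tau_0\in(0,\frac18]$ and $C_0$ with the following property. Let $\upsilon$ be the law of $\tau\zeta$ under $\Leb$, with $0\le\tau\le\tau_0$. Suppose that $\varrho_i$ and $\varrho_i*\upsilon$ belong to $\mathcal R$, for $i=1,2$. Then each of the measures
\[
(\varrho_1*\upsilon)\otimes\varrho_2\otimes\Leb,\qquad\varrho_1\otimes(\varrho_2*\upsilon)\otimes\Leb
\]
is carried to the other by some gate with constant $C_0$.
\end{proposition}

\begin{proof}
\emph{First map.} The two densities in $(a,b)$ are $Z_{(\tau,0)}$ and $Z_{(0,\tau)}$. Lemma \ref{lem:transport} carries either one to the other, with a displacement $y_1$ such that
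\[
|y_1|\le\tau,\qquad|\partial_ay_1|\le C\tau^2\omega(a),\qquad|\partial_by_1|\le C\tau^2\omega(b).
\]
The measure is now the target measure. From here on, form $Z$ and $\Pi$ with the two target densities and with $\zeta=\cos2\pi\vartheta$. Let $\varepsilon\in(0,1)$.

\emph{Second map.} Add $\varepsilon\cos2\pi\vartheta$ to the first coordinate and subtract it from the second. Call the result $(\hat a,\hat b)$. The density becomes $Z_{(\varepsilon,-\varepsilon)}\Pi_{(\varepsilon,-\varepsilon)}$. Then replace $\vartheta$ by $\vartheta+k$, where
\[
k=\int_0^\vartheta\big(\Pi_{(\varepsilon,-\varepsilon)}(\hat a,\hat b,\vartheta')-1\big)\,d\vartheta' .
\]
For fixed $(\hat a,\hat b)$ this is a circle diffeomorphism that carries $\Pi_{(\varepsilon,-\varepsilon)}$ to $\Leb$. The measure is now $Z_{(\varepsilon,-\varepsilon)}\otimes\Leb$.

\emph{Third map.} Apply Lemma \ref{lem:transport} to $\sigma(t)=(\varepsilon-t,t-\varepsilon)$, $0\le t\le\varepsilon$. This restores the target measure $Z_{(0,0)}\otimes\Leb$. By \eqref{eq:dy} and \eqref{eq:omega}, the displacement $y_3(\hat a,\hat b)$ satisfies
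\[
-\partial_{\hat a}y_3\asymp\varepsilon^2\omega(a),\qquad\partial_{\hat b}y_3\asymp\varepsilon^2\omega(b).
\]
Fix $\varepsilon$ so that both quantities are at most $1/8$.

The composition is an analytic diffeomorphism with $g=y_1+\varepsilon\cos2\pi\vartheta+y_3$. By the chain rule,
\begin{align*}
\partial_ag&=\partial_{\hat a}y_3+(1+\partial_{\hat a}y_3-\partial_{\hat b}y_3)\,\partial_ay_1,\\
\partial_bg&=\partial_{\hat b}y_3+(1+\partial_{\hat a}y_3-\partial_{\hat b}y_3)\,\partial_by_1 .
\end{align*}
If $\tau_0$ is small, in each line the second term is at most half the first in modulus. This proves (G1), with $|\partial_ag|\asymp\omega(a)$ and $\partial_bg\asymp\omega(b)$. Next,
\[
\partial_ak=\partial_{\hat a}k+(\partial_{\hat a}k-\partial_{\hat b}k)\,\partial_ay_1 ,
\]
so $|\partial_ak|\le C\omega(a)$ by Lemma \ref{lem:transport}. Likewise $|\partial_bk|\le C\omega(b)$, which gives (G2). Finally, (G3) holds because $y_1$, $y_3$, $\Pi$ and their first derivatives in the two real variables are bounded.
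\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\upsilon_\alpha$ be the law of $\tau_\alpha\zeta_\alpha$. Start with $\rho_0=\rho_* *\upsilon_1*\dots*\upsilon_m$ and $\rho_1=\rho_*$. At every stage each factor $\upsilon_\alpha$ will belong to exactly one parity, so all densities stay in $\mathcal R$.

Suppose that $\upsilon_\alpha$ belongs to parity $p$. To move it by $+\mathbf e_i$, use a layer with direction $\mathbf e_i$ and parity $p$ whose gate transfers $\upsilon_\alpha$ from the first site to the second. To move it by $-\mathbf e_i$, use parity $1-p$ and the opposite transfer. Tilted means add under convolution, so such a layer contributes $\pm\frac12F_\alpha\mathbf e_i$ to \eqref{eq:flux}.

Move each $\upsilon_\alpha$ along a lattice path with displacement $2\mathbf n_\alpha$. It then belongs to parity $0$ again. Add layers with $\tau=0$ for any missing pair (direction, parity). Since $\int e^{\lambda a}\rho_*(a)\,da=1/\cos(\pi\lambda/2)$, we obtain \eqref{eq:explicit}.

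For the density statement, let $\mathsf u_*(\lambda)=\frac\pi2\tan\frac{\pi\lambda}2$. It suffices to approximate $P\circ\mathsf u_*^{-1}$, where $P$ is an $\R^d$-valued polynomial of degree less than some $m$. Take $\zeta_\alpha=\zeta=\cos^{2M}\pi\vartheta$. As $M\to\infty$, the $j$th moment of $\zeta$ is asymptotic to $(\pi jM)^{-1/2}$, and it differs from the $j$th cumulant $\mathsf k_j$ by $O(1/M)$. So we can fix $M$ with $\mathsf k_1,\dots,\mathsf k_m\ne0$.

Let $\tau_\alpha=\alpha\tau$. For small $\tau$ and complex $|\lambda|\le2$,
\[
F_\alpha(\lambda)=\sum_{j\ge1}\mathsf k_j(\alpha\tau)^j\frac{\lambda^{j-1}}{(j-1)!}.
\]
The matrix $(\alpha^j)_{1\le\alpha,j\le m}$ is invertible. Hence there are vectors $\mathbf c_\alpha=O(\tau^{-m})$ with $\sum F_\alpha\mathbf c_\alpha=P+O(\tau)$ on this disc. Also $\mathsf u^{-1}\to\mathsf u_*^{-1}$ in $C^n(I)$ as $\tau\to0$. Fix $\tau$ small, approximate the $\mathbf c_\alpha$ by rational vectors, and clear denominators to get the $\mathbf n_\alpha$.
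\end{proof}

\section{Time evolution of differences}

From now on the circuit is arbitrary. Let $E=\R^{\Lambda_N}\times\R^{\mathcal B_N}$. For $\Delta=(\delta\eta,\delta s)\in E$ write
\[
z+\Delta=\big(\eta+\delta\eta,\;(\theta_\beta+\delta s_\beta\,\mathbf s)_\beta\big).
\]
Since $A\mathbf s=\gamma\mathbf s$, the map $T$ sends the leaf $z+E$ into $Tz+E$. Let $\mathcal D(z):E\to E$ be its derivative along the leaf. The first coordinate of $\mathbf s$ is $1$, so $\mathcal D(z)$ is obtained by applying the derivatives of the gates and then multiplying $\delta s$ by $\gamma^K$. We have
\begin{equation}\label{eq:segment}
T(z+\Delta)=Tz+\int_0^1\mathcal D(z+t\Delta)\Delta\,dt .
\end{equation}

\subsection{The linearized dynamics}

\begin{lemma}\label{lem:gate}
Suppose that the derivative of a gate maps $(\delta a,\delta b,\delta s)$ to $(\delta a',\delta b',\delta s')$, and that $\min\{\delta a,\delta b\}\ge4C_0|\delta s|$. Then
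\begin{gather*}
\delta a'\ge\tfrac12\delta a+|\partial_bg|\,\delta b,\qquad\delta b'\ge\tfrac12\delta b+|\partial_ag|\,\delta a,\\
|\delta s'|\le2C_0\min\{\delta a',\delta b'\}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\delta a'=(1+\partial_ag)\delta a+\partial_bg\,\delta b+\partial_\vartheta g\,\delta s$. The first inequality follows from (G1) and (G3), and the second is symmetric. They show that both $|\partial_ag|\delta a+|\partial_bg|\delta b$ and $\frac12\min\{\delta a,\delta b\}$ are at most $\min\{\delta a',\delta b'\}$. The last claim follows, because (G2) and (G3) give
\[
|\delta s'|\le C_0\big(|\partial_ag|\delta a+|\partial_bg|\delta b\big)+2C_0|\delta s| .\qedhere
\]
\end{proof}

We now choose a redundant spanning set of $E$ in which $\mathcal D(z)$ is a stochastic matrix. Let $\mathcal I=\Lambda_N\sqcup(\mathcal B_N\times\{+,-\})$ and $\kappa=2^{-L-2}/C_0$. For a site $x$, and for a brick $\beta$ with endpoints $x,y$, put
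\[
v_x=(\mathbf 1_x,0),\qquad v_{\beta,\pm}=\big(\tfrac12\mathbf 1_x+\tfrac12\mathbf 1_y,\;\pm\kappa\mathbf 1_\beta\big).
\]
Write $v_i(x)$ for the $\delta\eta_x$ component of $v_i$, so that $\sum_xv_i(x)=1$. Let $X_x=x$, and let $X_\beta=X_{\beta,\pm}$ be the midpoint of $\beta$. Thus $X_i$ is the center of mass of $v_i$. Set $R=L+1$ and $c_0=2^{-L-2}$.

\begin{lemma}\label{lem:markov}
There are matrices $P=P_z$, continuous in $z$, such that $\mathcal D(z)v_i=\sum_jP(i,j)v_j$ and the following hold.
\begin{enumerate}
\item[(a)] $P$ is stochastic, and $P(i,j)=0$ if $|X_i-X_j|>R$.
\item[(b)] $P(i,x)\ge c_0$ whenever $v_i(x)>0$.
\item[(c)] If $x,y$ are neighbors and $|\eta_x|,|\eta_y|\le M$, then $P(x,y)\ge c(M)$, where $c(M)>0$ does not depend on $N$.
\item[(d)] The derivative $w(i,\beta)$ of $J_\beta$ in the direction $v_i$ has norm at most $1$ and vanishes if $|X_i-X_\beta|>R$. Moreover,
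\[
\sum_\beta w(i,\beta)=w_i:=\sum_jP(i,j)(X_j-X_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Follow $v_i$ through the layers. We claim that Lemma \ref{lem:gate} applies at every gate. As long as it does, $\delta\eta$ stays nonnegative, and each layer reduces each component by at most a factor $2$. When a brick $\beta$ acts, its incoming $\delta s_\beta$ is zero unless $i=(\beta,\pm)$. In that case $\delta\eta\ge2^{-L}=4C_0\kappa$ at both endpoints. This proves the claim by induction.

Now let $(\delta\eta,\delta s)=\mathcal D(z)v_i$. For a brick $\beta$ with endpoints $x,y$ we obtain
\[
\frac{|\delta s_\beta|}\kappa\le\frac{\gamma^K2^LC_0}\kappa\min\{\delta\eta_x,\delta\eta_y\}\le\frac1L\min\{\delta\eta_x,\delta\eta_y\}.
\]
The last step uses \eqref{eq:K} and $4^{L+1}L\le16^L$. Define
\[
P(i,(\beta,\pm))=\frac{(\delta s_\beta)^\pm}\kappa,\qquad
P(i,x)=\delta\eta_x-\sum_{\beta\ni x}\frac{|\delta s_\beta|}{2\kappa},
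\]
where $(\cdot)^\pm$ are the positive and negative parts. Then $\sum_jP(i,j)v_j=(\delta\eta,\delta s)$. Each site lies in $L$ bricks, so $P(i,x)\ge\delta\eta_x/2$. The rows sum to $1$ because $\sum_x\delta\eta_x$ is conserved. The support of $\delta\eta$ grows by at most one site per layer. This gives (a) and (b).

For (c), some brick has endpoints $x$ and $y$. When it acts, its two real arguments are bounded by $M+LC_0$. On this compact set $|\partial_ag|$ and $|\partial_bg|$ are bounded below, and Lemma \ref{lem:gate} gives the result.

For (d), note that $|w(i,\beta)|=|\delta a'-\delta a|\le1$ at the gate $\beta$. The vector $w(i,\beta)$ is the shift of the center of mass of $\delta\eta$ caused by this gate. It remains to sum over the gates.
\end{proof}

\subsection{Comparison of two orbits}

\begin{proposition}\label{prop:compare}
Let $z(n)$ and $\tilde z(n)$ be orbits with $\theta(0)=\tilde\theta(0)$. Define the row vector $D(0)\in\R^{\mathcal I}$ by $D_x(0)=\eta_x(0)-\tilde\eta_x(0)$ and $D_{\beta,\pm}(0)=0$. There are matrices $P_n$ and vectors $w_n(i,\beta)$ such that, with $D(n+1)=D(n)P_n$,
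\begin{gather}
z(n)=\tilde z(n)+\sum_iD_i(n)v_i,\label{eq:rep}\\
J_\beta(z(n))-J_\beta(\tilde z(n))=\sum_iD_i(n)\,w_n(i,\beta).\label{eq:repJ}
\end{gather}
They satisfy (a)--(d), where in (c) the bound $M$ is required of both $\eta(n)$ and $\tilde\eta(n)$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:rep} at time $n$, and put $\Delta=\sum_iD_i(n)v_i$. Let $P_n$ and $w_n$ be the averages of $P$ and $w$ over the points $\tilde z(n)+t\Delta$, $0\le t\le1$. Properties (a)--(d) survive averaging. The fundamental theorem of calculus gives \eqref{eq:repJ}, and \eqref{eq:segment} gives \eqref{eq:rep} at time $n+1$.
\end{proof}

In particular $\|D(n)\|=\sum_i|D_i(n)|$ is nonincreasing. Also, $\eta(0)\ge\tilde\eta(0)$ implies $\eta(n)\ge\tilde\eta(n)$ for all $n$.

\section{The Euler-scale limit}

We couple $\mu_N$ with all the Gibbs measures. Take $\theta$ uniform, and independent uniform variables $U_x\in(0,1)$. Let $\eta_x$ and $\eta^c_x$ be the $U_x$-quantiles of $\rho_{p(x)}^{\lambda(u_x)}$ and $\rho_{p(x)}^{\lambda(c)}$. Then $z=(\eta,\theta)$ has law $\mu_N$. The orbit $z^c(n)$ of $(\eta^c,\theta)$ has law $\nu_c$ at each time. Let $D^c(n)$ and $w^c_i(n)$ be given by Proposition \ref{prop:compare} for the pair $z,z^c$.

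Exponential tilts are stochastically ordered, so $\eta_x-\eta_x^c$ has the sign of $u_x-c$. Hence
\[
\E|D^c_x(0)|=\big|\mathsf m(\rho_{p(x)},\lambda(u_x))-\mathsf m(\rho_{p(x)},\lambda(c))\big| .
\]
The step function with values $u_x$ converges to $u_0$ in $L^1$. Averaging over the two parities, we get for continuous $\varphi$
\begin{equation}\label{eq:initial}
\lim_{N\to\infty}N^{-d}\sum_i\varphi(X_i/N)\,\E|D_i^c(0)|=\int\varphi\,|u_0-c|\,dq .
\end{equation}
With $B=\|u_0\|_\infty$, comparison gives, for all $n$,
\begin{equation}\label{eq:apriori}
\eta^{-B}(n)\le\eta(n)\le\eta^B(n),\qquad\E\,\eta_x(n)^2\le C,\qquad\E\|D^c(n)\|\le CN^d .
\end{equation}
Here and below, constants may depend on the circuit, on $B$, $c$ and the test functions, but not on $N$ or $n$.

For an integer $\ell$, let $Q_x=x+[-\ell-\frac12,\ell+\frac12)^d$. If $Y$ is indexed by sites, by bricks or by $\mathcal I$, its block average is
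\[
[Y]_x=(2\ell+1)^{-d}\sum_{X_i\in Q_x}Y_i .
\]
Let $\hat u_x(n)$ be the point of $[-B,B]$ nearest to $[\eta(n)]_x$. For a random field $Y_x(n)$ and $t_*>0$ set
\[
\langle Y\rangle=N^{-d-1}\sum_{0\le n\le Nt_*}\ \sum_{x\in\Lambda_N}\E|Y_x(n)| .
\]
We write $Y\approx Y'$ if $\lim_{\ell\to\infty}\limsup_{N\to\infty}\langle Y-Y'\rangle=0$ for every $t_*$.

\begin{theorem}\label{thm:averaged}
For all $c\in\R$, $0\le t_1<t_2$ and $\varphi\in C(\T^d)$,
\[
\lim_{N\to\infty}\frac1{N^{d+1}}\sum_{Nt_1\le n\le Nt_2}\sum_i\varphi\Big(\frac{X_i}N\Big)\E|D^c_i(n)|=\int_{t_1}^{t_2}\!\!\int\varphi\,|u-c|\,dq\,dt .
\]
\end{theorem}

\begin{proof}
Let $\varphi(t,q)\ge0$ be a test function as in \eqref{eq:kruzhkov}, and put
\[
\Sigma_n=\sum_i\varphi(n/N,X_i/N)\,|D^c_i(n)| .
\]
We have $|D^c_j(n+1)|\le\sum_i|D^c_i(n)|P_n(i,j)$. So (a), (d) and Taylor's formula give
\[
\Sigma_{n+1}-\Sigma_n\le\frac1N\sum_i|D^c_i(n)|\,\big(\partial_t\varphi+w^c_i(n)\cdot\nabla\varphi\big)\Big(\frac nN,\frac{X_i}N\Big)+\frac C{N^2}\|D^c(n)\| .
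\]
Sum over $n$ until $\varphi$ vanishes, divide by $N^d$, and take expectations. By \eqref{eq:apriori}, replacing $|D^c|$ and $|D^c|w^c$ by their block averages costs $O(\ell/N)$. Proposition \ref{prop:closure} below states that
\begin{equation}\label{eq:closure}
[\,|D^c|\,]\approx|\hat u-c|,\qquad[\,|D^c|w^c\,]\approx\Phi_c(\hat u).
\end{equation}

Let $\mathcal Y^{\ell,N}_{t,q}$ be the law of $\hat u_{\lfloor Nq\rfloor}(\lfloor Nt\rfloor)$. These are Young measures with values in $[-B,B]$, and such measures form a weak-$*$ sequentially compact set. Let $\mathcal Y$ be any limit point as first $N\to\infty$ and then $\ell\to\infty$. By \eqref{eq:initial} and \eqref{eq:closure},
\begin{multline}\label{eq:mv}
\int_0^\infty\!\!\int\!\!\int\big(|v-c|\,\partial_t\varphi+\Phi_c(v)\cdot\nabla\varphi\big)\,\mathcal Y_{t,q}(dv)\,dq\,dt\\
+\int|u_0-c|\,\varphi(0,q)\,dq\ge0
\end{multline}
for all $c$ and $\varphi$. By Lemma \ref{lem:diperna}, $\mathcal Y_{t,q}=\delta_{u(t,q)}$ almost everywhere. As this holds for every limit point, the first relation in \eqref{eq:closure} proves the theorem.
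\end{proof}

It remains to establish \eqref{eq:closure}.

\subsection{Annihilation}
The total discrepancy is of order $N^d$, while there are of order $N^{d+1}$ space-time blocks. Opposite signs can therefore meet in only a small fraction of them.

\begin{lemma}\label{lem:order}
For each $c$, with $D=D^c$, we have $\min\{[D^+],[D^-]\}\approx0$.
\end{lemma}

\begin{proof}
For $m\ge1$ put $P^{(m)}=P_n\cdots P_{n+m-1}$ and
\[
a^{(m)}_j(n)=\min\big\{(D^+(n)P^{(m)})_j,\;(D^-(n)P^{(m)})_j\big\}.
\]
Since $P^{(m)}$ is stochastic,
\[
2\sum_ja_j^{(m)}(n)=\|D(n)\|-\|D(n+m)\| .
\]
The sum over $n$ telescopes, and \eqref{eq:apriori} gives
\begin{equation}\label{eq:ann}
\langle a^{(m)}\rangle\le Cm/N .
\end{equation}

Fix $\ell$ and $M$, and let $m=d(\ell+1)+1$. Let $Q'_x$ be the set of sites $y$ with $|y-x|_\infty\le\ell+1$. Let $\mathcal G$ be the event that $|\eta_y(n)|\le M$ and $|\eta^c_y(n)|\le M$ for all $y\in Q'_x$. On $\mathcal G$, these coordinates stay below $M+mLC_0$ in modulus for the next $m$ steps.

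From any index $i$ with $X_i\in Q_x$, one can move to a site of $Q_x'$, walk to $x$ inside $Q'_x$, and wait there. By (b) and (c), on $\mathcal G$ we have $P^{(m)}(i,x)\ge c(\ell,M)>0$. Consequently
\begin{equation}\label{eq:good}
\mathbf 1_{\mathcal G}\min\{[D^+]_x,[D^-]_x\}\le C(\ell,M)\,a_x^{(m)}(n).
\end{equation}

To treat the complement, note that \eqref{eq:rep} and (b) give, at every site $y$,
\begin{align*}
\sum_iv_i(y)|D_i|&=|\eta_y-\eta^c_y|+2\min\Big\{\sum_iv_i(y)D_i^+,\sum_iv_i(y)D_i^-\Big\}\\
&\le|\eta_y-\eta_y^c|+2a_y^{(1)}/c_0 .
\end{align*}
Summing over $y\in Q_x'$ bounds $\sum_{X_i\in Q_x}|D_i|$. By \eqref{eq:apriori}, the complement $\mathcal G^{\mathsf c}$ has probability at most $C(\ell)/M^2$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:bad}
\E\big(\mathbf 1_{\mathcal G^{\mathsf c}}[\,|D|\,]_x\big)\le\frac{C(\ell)}M+C\sum_{y\in Q_x'}\E\,a_y^{(1)}(n).
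\end{equation}
Combine \eqref{eq:ann}--\eqref{eq:bad}, and let first $N\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Identification of the flux}

\begin{proposition}\label{prop:closure}
The relations \eqref{eq:closure} hold for every $c\in\R$.
\end{proposition}

\begin{proof}
The state $z^c(n)$ has the product law $\nu_c$, and $J_\beta$ is a bounded function of the coordinates near $\beta$. The law of large numbers gives
\[
[\eta^c]\approx c,\qquad[J(z^c)]\approx f(c).
\]
Together with the first bound in \eqref{eq:apriori}, this also gives $\hat u\approx[\eta]$.

Sum \eqref{eq:rep} and \eqref{eq:repJ} over a block, using (d). Only indices within distance $R$ of its boundary produce an error. The average of this error over $x$ is at most $C\ell^{-1}N^{-d}\|D^c(n)\|$. Writing $J=J(z(n))$, we obtain
\begin{equation}\label{eq:signed}
[D^c]\approx\hat u-c,\qquad[D^cw^c]\approx[J]-f(c).
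\end{equation}

Let $\varsigma=1$ if $[D^c]\ge0$, and $\varsigma=-1$ otherwise. On the given block, $|D^c|-\varsigma D^c$ is nonnegative and has average $2\min\{[(D^c)^+],[(D^c)^-]\}$. Lemma \ref{lem:order} and $|w^c_i|\le R$ imply
\begin{equation}\label{eq:unsigned}
[\,|D^c|\,]\approx\big|[D^c]\big|\approx|\hat u-c|,\qquad[\,|D^c|w^c\,]\approx\varsigma\big([J]-f(c)\big).
\end{equation}
This proves the first relation in \eqref{eq:closure}. It also shows that, for every $c$,
\[
\big|[J]-f(c)\big|\le R\,|\hat u-c|+e_c,\qquad e_c\ge0,\quad e_c\approx0 .
\]
Take a finite $\delta$-net of $[-B,B]$, and use this inequality at the point of the net nearest to $\hat u$. Since $f$ is Lipschitz on $[-B,B]$,
\[
\big|[J]-f(\hat u)\big|\le C\delta+\sum_{c\text{ in the net}}e_c .
\]
As $\delta$ is arbitrary, $[J]\approx f(\hat u)$.

By \eqref{eq:unsigned}, it remains to compare $\varsigma(f(\hat u)-f(c))$ with $\Phi_c(\hat u)$. They differ only if $\varsigma(\hat u-c)<0$. In that case $|\hat u-c|\le|[D^c]-(\hat u-c)|$, so the difference is negligible by \eqref{eq:signed}.
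\end{proof}

\section{Proof of the Main Theorem}

We first remove the time average. We claim that, for $t\ge0$ and continuous $\chi\ge0$,
\begin{equation}\label{eq:fixed}
\limsup_{N\to\infty}N^{-d}\sum_i\chi(X_i/N)\,\E|D_i^c(\lfloor Nt\rfloor)|\le\int\chi\,|u(t)-c|\,dq .
\end{equation}
For $t=0$ this is \eqref{eq:initial}. For $0<\delta<t$, let $\chi^\delta(q)$ be the maximum of $\chi$ on the ball of radius $R\delta$ around $q$. If $N(t-\delta)\le n\le Nt$, property (a) gives
\[
\sum_i\chi(X_i/N)|D^c_i(\lfloor Nt\rfloor)|\le\sum_i\chi^\delta(X_i/N)|D_i^c(n)| .
\]
Average over $n$ and apply Theorem \ref{thm:averaged}. Then let $\delta\to0$, using the $L^1$ continuity of $u$. This proves \eqref{eq:fixed}.

By \eqref{eq:rep}, a local observable satisfies
\begin{equation}\label{eq:lip}
|\psi(S_xz(n))-\psi(S_xz^c(n))|\le C\sum_{|X_i-x|\le C}|D_i^c(n)| .
\end{equation}
Given $\delta>0$, approximate $u(t)$ in $L^1$ by a continuous function. This provides a finite smooth partition of unity $(\chi_\alpha)$ and constants $c_\alpha\in[-B,B]$ with
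\begin{equation}\label{eq:partition}
\sum_\alpha\int\chi_\alpha\,|u(t)-c_\alpha|\,dq\le\delta .
\end{equation}
Write $\varphi=\sum_\alpha\varphi\chi_\alpha$ in $\Xi_N(\lfloor Nt\rfloor,\varphi,\psi)$, and replace $z$ by $z^{c_\alpha}$ in the term with index $\alpha$. By \eqref{eq:fixed}--\eqref{eq:partition}, the expected error has upper limit at most $C\delta$.

By the law of large numbers under the measures $\nu_{c_\alpha}$, the new expression converges in mean to $\sum_\alpha\nu_{c_\alpha}(\psi)\int\varphi\chi_\alpha$. The function $c\mapsto\nu_c(\psi)$ is smooth, so this differs from $\int\varphi\,\nu_{u(t,q)}(\psi)\,dq$ by at most $C\delta$. Theorem \ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor:long}]
Panov \cite{Pa} proved that, under \eqref{eq:nondeg}, every periodic entropy solution converges in $L^1(\T^d)$ to its mean as $t\to\infty$. Since $\|D^{\bar u}(n)\|$ is nonincreasing, \eqref{eq:fixed} gives, for every $t$,
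\[
\limsup_{N\to\infty}N^{-d}\,\E\|D^{\bar u}(n_N)\|\le\|u(t)-\bar u\|_{L^1}.
\]
So the left side vanishes. We conclude by \eqref{eq:lip} and the law of large numbers under $\nu_{\bar u}$.
\end{proof}

\subsection{The rate in dimension one}
We prove Theorem \ref{thm:rate} by doubling the variables, with equilibrium orbits as correctors. This is the method used in \cite{CI} for periodic Hamilton--Jacobi equations. It requires a comparison principle for heights.

\begin{lemma}\label{lem:height}
Let $W=H-\tilde H$ be the difference of the heights of two orbits with $\theta(0)=\tilde\theta(0)$. For all $n,m\ge0$ and $x\in\Z$,
\[
W(n+m,x)\le\max_{|y-x|\le Rm}W(n,y)+2\cdot4^LC_0^2 .
\]
\end{lemma}

\begin{proof}
Use $(\delta H,\delta s)$ as coordinates along the leaves, on the lattice $\Z$. Let $\mathcal C$ be the convex cone defined by $\delta H(x)\ge4^LC_0|\delta s_\beta|$ for all $x$ and all bricks $\beta$ on $\{x,x+1\}$. We show that the derivative of $T$ preserves $\mathcal C$.

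Suppose that $\delta H\ge0$ and $\delta H(x)\ge4C_0|\delta s_\beta|$ when such a brick acts. Then (G1)--(G3) give
\begin{align*}
\delta H'(x)&\ge\tfrac14\delta H(x)+|\partial_ag|\,\delta H(x-1)+|\partial_bg|\,\delta H(x+1),\\
|\delta s'_\beta|&\le C_0\big(\delta H(x)+|\partial_ag|\,\delta H(x-1)+|\partial_bg|\,\delta H(x+1)\big)\le4C_0\,\delta H'(x).
\end{align*}
Each layer thus reduces $\delta H(x)$ by at most a factor $4$. By induction, the supposition holds at every gate if we start in $\mathcal C$. At the end of the step $|\delta s_\beta|\le\gamma^K4^LC_0\,\delta H(x)$, which by \eqref{eq:K} is a point of $\mathcal C$.

As in \eqref{eq:segment}, the difference $(W,s)$ of the two orbits evolves by averages of such derivatives. These linear maps have range $R$, preserve $\mathcal C$, and fix the constant vector $(1,0)$. Moreover $|s_\beta(n+1)|\le\gamma^K(|s_\beta(n)|+2C_0)$, so $|s_\beta|\le2C_0$ at all times.

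Let $M$ be the right side of the claimed inequality. Restrict $(M-W(n),-s(n))$ to the bonds $\{y,y+1\}$ with $|y-x|\le Rm$, and extend it by zero. This vector lies in $\mathcal C$. After $m$ steps its component at $x$ is $M-W(n+m,x)$, which is therefore nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\ell=\lceil(N\log N)^{1/2}\rceil$ and $\Gamma=N^{3/4}(\log N)^{1/4}$. Let $H^c$ be the height of the equilibrium orbit $z^c$. We claim that, with probability at least $1-N^{-5}$,
\begin{equation}\label{eq:corrector}
\begin{aligned}
|H^c(n,y)-H^c(n,x)-c(y-x)|&\le C\sqrt{\ell\log N},\\
|H^c(n,x)-H^c(n-\ell,x)+\ell f(c)|&\le C\sqrt{\ell\log N}
\end{aligned}
\end{equation}
for all $c\in N^{-1}\Z\cap[-B,B]$, $n\le Nt_*$ and $|y-x|\le R\ell$, with $n\ge\ell$ in the second line.

For given parameters, the first line fails with probability at most $N^{-10}$ if $C$ is large. This is Bernstein's inequality for independent variables with exponential tails. The currents are bounded and have finite range of dependence. So, with the same probability bound, the current averaged over $\ell$ consecutive bonds is $f(c)+O(\sqrt{\log N/\ell})$. A union bound over $O(N^4)$ events makes both estimates simultaneous. Summing the second over $\ell$ time steps gives the second line of \eqref{eq:corrector} averaged over $\ell$ consecutive values of $x$. The first line then removes this average.

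By Fubini's theorem, for $\theta$ outside a set of measure $N^{-5}$ there exist orbits with initial internal variables $\theta$ that satisfy \eqref{eq:corrector}. Fix such a $\theta$. The rest of the argument is deterministic.

Let $h_N(t,q)=Nh(t/N,q/N)$. It is a viscosity solution of the same equation, $B$-Lipschitz in $q$ and $C$-Lipschitz in $t$. For $\delta>0$ consider
\[
H(n,x)-h_N(t,q)-\frac{(x-q)^2+(n-t)^2}{2\Gamma}-\delta n,
\]
with $x\in\Z$, integer $0\le n\le Nt_*$, $q\in\R$ and $t\ge0$. This function is invariant under $(x,q)\mapsto(x+N,q+N)$, and it attains its maximum. At a maximum point $(n,x,t,q)$ we have $|x-q|\le B\Gamma$ and $|n-t|\le C\Gamma$.

Suppose that $t>0$ and $n\ge\ell$. Put $c=(x-q)/\Gamma$ and $a=(n-t)/\Gamma$. The supersolution property of $h_N$ gives $a+f(c)\ge0$. Maximality gives, for $|y-x|\le R\ell$,
\[
H(n-\ell,y)\le H(n,x)+c(y-x)-(a+\delta)\ell+C\ell^2/\Gamma .
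\]
Choose a grid point $c'$ within $1/N$ of $c$. Apply Lemma \ref{lem:height} to $H-H^{c'}$ between the times $n-\ell$ and $n$, and use \eqref{eq:corrector}. The result is
\[
H(n,x)\le H(n,x)-(a+f(c)+\delta)\ell+C\big(\ell^2/\Gamma+\sqrt{\ell\log N}\big).
\]
Hence $\delta\le C_1(N^{-1}\log N)^{1/4}$, with $C_1$ independent of $\delta$.

Take $\delta=2C_1(N^{-1}\log N)^{1/4}$. Then $t=0$ or $n<\ell$ at the maximum, so $n,t\le C\Gamma$. Heights change by at most $LC_0$ per step, so the maximum is at most $N\mathcal E(0)+C\Gamma$. Evaluating at $(t,q)=(n,x)$ gives, for all $n\le Nt_*$ and all $x$,
\[
H(n,x)-h_N(n,x)\le N\mathcal E(0)+C\Gamma+\delta Nt_* .
\]
This is the required upper bound. The lower bound is symmetric: one uses the subsolution property and Lemma \ref{lem:height} for $H^{c'}-H$.
\end{proof}

\appendix
\section{Measure-valued solutions}

The next lemma is DiPerna's theorem \cite{Di}, with the initial condition included in the inequality as in \cite{EGH}. We give the short proof for the torus.

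\begin{lemma}\label{lem:diperna}
Let $\mathcal Y_{t,q}$ be a measurable family of probability measures on $[-B,B]$ that satisfies \eqref{eq:mv} for all $c$ and all test functions $\varphi\ge0$. Then $\mathcal Y_{t,q}=\delta_{u(t,q)}$ almost everywhere.
\end{lemma}

\begin{proof}
Set $e(t)=\iint|v-u(t,q)|\,\mathcal Y_{t,q}(dv)\,dq$. Let $0\le\chi\in C_c^\infty(0,\infty)$, let $j_\varepsilon\ge0$ be a mollifier, and take the test function $\chi(t)j_\varepsilon(t-t',q-q')$.

Use it in \eqref{eq:mv} with $c=u(t',q')$, and integrate in $(t',q')$. Use it also in \eqref{eq:kruzhkov}, in the variables $(t',q')$ and with $c=v$, and integrate against $\mathcal Y_{t,q}(dv)\,dq\,dt$. Both $|v-c|$ and $\Phi_c(v)$ are symmetric in $(v,c)$, so the derivatives of $j_\varepsilon$ cancel in the sum. As $\varepsilon\to0$ we get $\int\chi'e\,dt\ge0$. Thus $e$ agrees almost everywhere with a nonincreasing function.

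Choose $\chi_\alpha$ and $c_\alpha$ as in \eqref{eq:partition}, with $t=0$. In both \eqref{eq:mv} and \eqref{eq:kruzhkov}, take $c=c_\alpha$ and smooth approximations of $(1-t/\varepsilon)^+\chi_\alpha(q)$. Summing over $\alpha$ and using the triangle inequality, we find
\[
\limsup_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon e(t)\,dt\le2\delta .
\]
Since $\delta$ is arbitrary, $e=0$ almost everywhere.
\end{proof}

\section*{List of symbols}
\begin{center}
\begin{tabular}{ll}
$g,\ k$ & mass exchanged by a gate, and its reaction on $\vartheta$\\
$L,\ C_0,\ K$ & number of layers, gate constant, power of $A$\\
$\mathbf s,\ \gamma$ & stable vector and stable eigenvalue of $A$\\
$\nu_c,\ \mu_N$ & Gibbs measure and initial measure\\
$J_\beta,\ f,\ \Phi_c$ & current, macroscopic flux, Kruzhkov flux\\
$v_i,\ X_i$ & elementary discrepancies and their positions\\
$D^c,\ P_n,\ w_i$ & discrepancy field, its transition matrix, its drift\\
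$[Y],\ \hat u$ & block average and truncated block density
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{BDS} C. Boldrighini, R.L. Dobrushin, Yu.M. Suhov, \emph{One-dimensional hard rod caricature of hydrodynamics}, J. Stat. Phys. \textbf{31} (1983).
\bibitem{BS} L.A. Bunimovich, Ya.G. Sinai, \emph{Statistical properties of Lorentz gas with periodic configuration of scatterers}, Comm. Math. Phys. \textbf{78} (1981).
\bibitem{CLO} G. Canestrari, C. Liverani, S. Olla, \emph{Heat equation from a deterministic dynamics}, arXiv preprint (2023).
\bibitem{CI} I. Capuzzo-Dolcetta, H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. \textbf{50} (2001).
\bibitem{CKK} M. Choe, M.-J. Kang, C. Kim, \emph{Hydrodynamic limit of the Boltzmann equation toward generic Riemann solutions with shocks}, arXiv:2605.24392.
\bibitem{CL} M.G. Crandall, P.-L. Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983).
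\bibitem{CM} M.G. Crandall, A. Majda, \emph{Monotone difference approximations for scalar conservation laws}, Math. Comp. \textbf{34} (1980).
\bibitem{DHM} Y. Deng, Z. Hani, X. Ma, \emph{Hilbert's sixth problem: derivation of fluid equations via Boltzmann's kinetic theory}, arXiv:2503.01800.
\bibitem{DR} M. Di Francesco, M.D. Rosini, \emph{Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit}, Arch. Ration. Mech. Anal. \textbf{217} (2015).
\bibitem{Di} R.J. DiPerna, \emph{Measure-valued solutions to conservation laws}, Arch. Ration. Mech. Anal. \textbf{88} (1985).
\bibitem{EGH} R. Eymard, T. Gallou\"et, R. Herbin, \emph{Existence and uniqueness of the entropy solution to a nonlinear hyperbolic equation}, Chinese Ann. Math. Ser. B \textbf{16} (1995).
\bibitem{FT} J. Fritz, B. T\'oth, \emph{Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas}, Comm. Math. Phys. \textbf{249} (2004).
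\bibitem{GL} J. Goodman, P.D. Lax, \emph{On dispersive difference schemes. I}, Comm. Pure Appl. Math. \textbf{41} (1988).
\bibitem{He} M. Herrmann, \emph{Oscillatory waves in discrete scalar conservation laws}, arXiv:1008.4856.
\bibitem{HL} T.Y. Hou, P.D. Lax, \emph{Dispersive approximations in fluid dynamics}, Comm. Pure Appl. Math. \textbf{44} (1991).
\bibitem{KR} K.H. Karlsen, N.H. Risebro, \emph{A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws}, Nonlinear Anal. \textbf{50} (2002).
\bibitem{KHGD} S.W.P. Kim, F. H\"ubner, J.P. Garrahan, B. Doyon, \emph{Circuits as a simple platform for the emergence of hydrodynamics in deterministic chaotic many-body systems}, arXiv:2503.08788.
\bibitem{KL} C. Kipnis, C. Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.
\bibitem{Kn} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. \textbf{4} (1957).
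\bibitem{Kr} S.N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Mat. Sb. \textbf{81} (1970).
\bibitem{LL} P.D. Lax, C.D. Levermore, \emph{The small dispersion limit of the Korteweg--de Vries equation. I--III}, Comm. Pure Appl. Math. \textbf{36} (1983).
\bibitem{Li} T.M. Liggett, \emph{Coupling the simple exclusion process}, Ann. Probab. \textbf{4} (1976).
\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965).
\bibitem{vN} J. von Neumann, \emph{Proposal and analysis of a new numerical method for the treatment of hydrodynamical shock problems} (1944), in Collected Works, Vol. VI, Pergamon, 1963.
\bibitem{Pa} E.Yu. Panov, \emph{On decay of periodic entropy solutions to a scalar conservation law}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013).
\bibitem{PS} M. Pulvirenti, S. Simonella, \emph{Some considerations on the fluid-dynamical limit of particle systems}, arXiv:2609.18550.
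\bibitem{Re} F. Rezakhanlou, \emph{Hydrodynamic limit for attractive particle systems on $\Z^d$}, Comm. Math. Phys. \textbf{140} (1991).
\bibitem{Ro} H. Rost, \emph{Non-equilibrium behaviour of a many particle process: density profile and local equilibria}, Z. Wahrsch. Verw. Gebiete \textbf{58} (1981).
\bibitem{Se} T. Sepp\"al\"ainen, \emph{Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process}, Ann. Probab. \textbf{27} (1999).
\bibitem{SW} M. Shub, A. Wilkinson, \emph{Pathological foliations and removable zero exponents}, Invent. Math. \textbf{139} (2000).
\bibitem{ZL} L. Zadnik, M. Ljubotina, \v Z. Krajnik, E. Ilievski, T. Prosen, \emph{Quantum many-body spin ratchets}, PRX Quantum \textbf{5} (2024).
\end{thebibliography}
\end{document}
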